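# A short proof of the structure theorem for the nucleus of a Grassmann graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Park and Seong determined the dimension and two bases of the nucleus of the Grassmann graph $J_q(N,D)$ for $N>2D$. Their proof uses the classification of the irreducible modules of two algebras. We give a short, self-contained proof by elementary linear algebra. The same idea settles the case $N=2D$, which they left open.

## 1. Introduction

Let $\mathcal V=\mathbb F_q^N$ and $N\ge 2D\ge 2$. Put $[n]=(q^n-1)/(q-1)$, and write $v\lessdot u$ if $v$ is a hyperplane of $u$. The Grassmann graph $J_q(N,D)$ has as vertex set the set $X$ of $D$-subspaces of $\mathcal V$, with distance $\partial(y,z)=D-\dim(y\cap z)$. Its adjacency matrix $A$ acts on the space $V$ of functions $X\to\mathbb C$. The eigenvalues of $A$ are $\theta_0>\dots>\theta_D$, where [1, §9.3]
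$$\theta_j=q[D][N-D]-[j][N-j+1]=q[D-j][N-D]-[j][D-j+1].$$
Let $E_j$ be the orthogonal projection onto the $\theta_j$-eigenspace.

Fix $x\in X$, and let $E_i^*$ be multiplication by the indicator function of $\{y:\partial(x,y)=i\}$. The *Terwilliger algebra* $T$ is generated by $A,E_0^*,\dots,E_D^*$. These matrices are real symmetric, so every $T$-submodule of $V$ is an orthogonal direct sum of irreducible ones. The *endpoint*, *dual endpoint* and *diameter* of an irreducible submodule $W$ are
$$r=\min\{i:E_i^*W\ne0\},\qquad t=\min\{j:E_jW\neq 0\},\qquad d=\#\{i:E_i^*W\ne0\}-1.$$
Its *displacement* is $r+d+t-D$. The *nucleus* $\mathcal N$, introduced by Terwilliger [11], is the span of the irreducible submodules of displacement $0$.

For a subspace $u\subseteq\mathcal V$, let $u^\vee\in V$ be the indicator function of $\{y:u\subseteq y\}$. For a subspace $\alpha\subseteq x$, let $\alpha^{\mathcal N}$ be the indicator function of $\{y:x\cap y=\alpha\}$.

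**Theorem 1** (Lee, Park and Seong [6, Theorems 6.10 and 9.7]). *Let $N>2D$. Then $\mathcal N$ is the space of functions $f\in V$ such that $f(y)$ depends only on $x\cap y$. Each of $\{\alpha^\vee:\alpha\subseteq x\}$ and $\{\alpha^{\mathcal N}:\alpha\subseteq x\}$ is a basis of $\mathcal N$, and*
$$\dim\mathcal N=\sum_{i=0}^D\binom Di_q .$$

**Previous work.** Terwilliger [11] found the nucleus of the nonbipartite dual polar graphs, and Nomura and Terwilliger [8] found that of the Johnson graphs with $N>2D$. The only earlier proof of Theorem 1 that I know is the one in [6]. The difficulty is the upper bound on $\dim\mathcal N$. To obtain it, [6] uses:

- the parameters of the irreducible $T$-modules [10];
- Watanabe's algebra $\mathcal H$ on the whole subspace lattice, and the classification of its irreducible modules [12];
- the results of Liang, Ito and Watanabe [7] relating $\mathcal H$-modules to $T$-modules;
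- the general theory of the nucleus [11], which rests on tridiagonal pairs.

**What is new.** Section 2 proves Theorem 1 from the definitions, with none of these tools. The new step is Lemma 3. It shows that an unwanted coefficient is zero by restricting to the vertices inside one well-chosen subspace. (Restriction to a subspace is a familiar device for low-degree functions on Grassmann graphs; see, for example, [3].) The other two lemmas are classical, and their short proofs are included.

The later sections are not needed for Theorem 1. Section 3 recovers the accompanying results of [6], including the action of the generators of $T$ on both bases. Section 4 proves the following theorem, which to my knowledge is new, and thereby answers [6, Problems 10.1 and 10.2].

**Theorem 2.** *Let $N=2D$. Then $\mathcal N$ consists of the sums of a function of $x\cap y$ and a function of $x+y$, and*
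$$\dim\mathcal N=2\sum_{i=0}^D\binom Di_q-(D+1).$$

## 2. Proof of Theorem 1

Throughout, $0\le j\le D$. Let $U_j$ be the span of the functions $u^\vee$ with $\dim u=j$.

**Lemma 1** (Delsarte [2]). $U_j=E_0V+\dots+E_jV$.

*Proof.* Let $\dim u=j$. We count the neighbours $z\supseteq u$ of a vertex $y$ according to the hyperplane $h=y\cap z$ of $y$. If $u\subseteq y$, there are $[D-j]$ choices for $h$ and then $q[N-D]$ choices for $z$. If $u\cap y\lessdot u$, there are $[D-j+1]$ choices for $h$, and $z=h+u$. Otherwise there is no such $z$. In these three cases $y$ contains $[j]$, $1$ and $0$ hyperplanes of $u$, respectively. Hence
$$Au^\vee=\theta_j\,u^\vee+[D-j+1]\sum_{v\lessdot u}v^\vee. \tag{1}$$
(This count also appears in [6, 8].)

If $\dim v=j-1$, then $[D-j+1]\,v^\vee=\sum_{u\gtrdot v}u^\vee$. So we have a chain $0=U_{-1}\subseteq U_0\subseteq\dots\subseteq U_D=V$. By (1), the chain is $A$-invariant and $A$ acts on $U_j/U_{j-1}$ as the scalar $\theta_j$. These scalars are distinct, and the lemma follows. ∎

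**Lemma 2** (Kantor [4]). *Let $S\subseteq \mathcal V$ be a subspace with $\dim S\ge D+j$, and let $c$ be a complex function on the $j$-subspaces of $S$. If $\sum_{u\subseteq y}c(u)=0$ for every $D$-subspace $y\subseteq S$, then $c=0$.*

*Proof.* We use a standard averaging argument. Suppose $c(a)\ne0$. Averaging $c$ over the stabilizer of $a$ in $GL(S)$ preserves both the hypothesis and the value $c(a)$. So we may assume that $c(u)=c_{\dim(u\cap a)}$ for some numbers $c_0,\dots,c_j$.

Let $i$ be least with $c_i\neq0$. Since $\dim S\ge D+j$, there is a $D$-subspace $y\subseteq S$ with $\dim(y\cap a)=i$. Every $j$-subspace $u\subseteq y$ has $\dim(u\cap a)\le i$, with equality when $u\supseteq y\cap a$. Thus $\sum_{u\subseteq y}c(u)$ is a positive multiple of $c_i$, a contradiction. ∎

Now define
$$F_j=\{f\in U_j:\ f(y)=0\text{ whenever }\dim(x\cap y)<j\}.$$

**Lemma 3.** *If $N>2D$, then $F_j$ is spanned by the $\alpha^\vee$ with $\alpha\subseteq x$ and $\dim\alpha=j$.*

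*Proof.* These functions clearly lie in $F_j$. Conversely, let $f=\sum_{\dim u=j}c(u)u^\vee\in F_j$, and let $a\not\subseteq x$ be a $j$-subspace. We show that $c(a)=0$.

Since $\dim(x\cap a)\le j-1$, there is a subspace $w\subseteq x$ of dimension $D-j+1$ with $w\cap a=0$. Extend $a$ to a complement $S$ of $w$ in $\mathcal V$. Then
$$\dim(x\cap S)=j-1,\qquad \dim S=N-D+j-1\ge D+j .$$
By the first relation, $\sum_{u\subseteq y}c(u)=f(y)=0$ for every vertex $y\subseteq S$. By the second, Lemma 2 applies, and $c(a)=0$. ∎

*Proof of Theorem 1.* Let $M\subseteq V$ be the space of functions of $x\cap y$. Since $N\ge 2D$, every $\alpha\subseteq x$ occurs as $x\cap y$, so the $\alpha^{\mathcal N}$ form a basis of $M$. The relation
$$\alpha^\vee=\sum_{\alpha\subseteq\beta\subseteq x}\beta^{\mathcal N} \tag{2}$$
is unitriangular, so the $\alpha^\vee$ also form a basis. Thus $\dim M=\sum_i\binom Di_q$, and Lemma 3 gives $M=F_0+\dots+F_D$.

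It remains to see that $M=\mathcal N$. This now follows from Terwilliger's general identity $\mathcal N=\sum_jF_j$ [11, Theorem 7.5], but we check it directly. The first basis shows that $M$ is invariant under each $E_i^*$. The second, with (1), shows that $M$ is invariant under $A$. So $M$ is a sum of irreducible $T$-modules, and it suffices to show that an irreducible $W\subseteq V$ has displacement $0$ if and only if $W\subseteq M$.

First note that $r+d$ is the largest $i$ with $E_i^*W\ne0$. Indeed, moving along an edge changes the distance from $x$ by at most one. So if $E_k^*W=0$ with $k>r$, then $\sum_{i<k}E_i^*W$ is a nonzero submodule, and hence equals $W$.

*Suppose $r+d+t\le D$.* Take $0\ne f\in E_tW$. Then $f\in U_t$ by Lemma 1, and $f$ vanishes at distances greater than $D-t$ from $x$. Hence $f\in F_t$, and $W=Tf\subseteq M$. By Lemma 3, $f=\sum c(\alpha)\alpha^\vee$, summed over the $t$-subspaces of $x$. If $x\cap y$ is such a subspace $\alpha$, then $f(y)=c(\alpha)$. So $E^*_{D-t}f\ne0$, which forces $r+d+t=D$.

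*Suppose $W\subseteq M$.* The orthogonal projection $\pi$ onto $W$ commutes with $T$. It therefore preserves each $F_j$, which is the common kernel of the $E_k$ with $k>j$ and the $E_i^*$ with $i>D-j$. Let $j$ be least with $\pi F_j\neq0$. Then $W\cap U_j\ne0$, so $t\le j$. Also $W=\pi M\subseteq F_j+\dots+F_D$, so $r+d\le D-j$. Thus $r+d+t\le D$, and equality holds by the previous paragraph. ∎

Replacing subspaces by subsets, $q$ by $1$, and $GL(S)$ by the symmetric group gives a proof of the corresponding theorem for Johnson graphs [8].

## 3. The accompanying results of [6]

Let $N>2D$. In this section $\alpha$ and $\beta$ denote subspaces of $x$, and $j=\dim\alpha$.

### The action on the two bases

The dual adjacency matrix is the diagonal matrix with $(A^*)_{yy}=|X|(E_1)_{xy}$. It equals $\sum_i\theta_i^*E_i^*$, where the standard dual eigenvalues (see [5, §3]) can be written as
$$\theta^*_{D-m}=\kappa\Big([m]-\frac{[D]^2}{[N]}\Big),\qquad \kappa=\frac{q^{1-D}[N][N-1]}{[D][N-D]}.$$
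Equation (1) gives $A\alpha^\vee$. Write $\beta\sim\alpha$ if $\alpha\cap\beta$ is a hyperplane of both $\alpha$ and $\beta$. The other three formulas are
$$A^*\alpha^{\mathcal N}=\theta^*_{D-j}\alpha^{\mathcal N},\qquad A^*\alpha^\vee=\theta^*_{D-j}\alpha^\vee+\kappa q^j\sum_{\beta\gtrdot\alpha}\beta^\vee, \tag{3}$$
$$\begin{aligned}A\alpha^{\mathcal N}={}&[D-j]\big(q[N-D]-[D-j]\big)\alpha^{\mathcal N}+q^{D-j}\sum_{\beta\sim\alpha}\beta^{\mathcal N}\\&+[D-j+1]\sum_{\beta\lessdot\alpha}\beta^{\mathcal N}+q^{2D-2j-1}[N-2D+j+1]\sum_{\beta\gtrdot\alpha}\beta^{\mathcal N}.\end{aligned} \tag{4}$$

The first formula in (3) is clear. Both sides of the second vanish at $y$ unless $\alpha\subseteq y$. In that case, with $m=\dim(x\cap y)$, the formula reduces to $[m]=[j]+q^j[m-j]$.

For (4), fix a vertex $z$, and put $\beta=x\cap z$ and $m=\dim\beta$. We count the neighbours $y$ of $z$ with $x\cap y=\alpha$. The hyperplane $h=y\cap z$ of $z$ must satisfy $x\cap h=\alpha\cap\beta$. So the count is zero unless $\alpha\cap\beta$ has codimension at most one in both $\alpha$ and $\beta$. When it does, we choose $h$ and then $y$:

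- There are $[D-m]$ choices for $h$ if $\beta\subseteq\alpha$, and $[D-m+1]-[D-m]=q^{D-m}$ choices otherwise.
- If $\alpha\not\subseteq\beta$, the unique choice for $y$ is $h+\alpha$. If $\alpha\subseteq\beta$, then $y$ is any vertex other than $z$ with $h\subseteq y\not\subseteq h+x$. This gives $[N-D+1]-[D-j]=q^{D-j}[N-2D+j+1]$ choices, less one when $\alpha=\beta$.

Multiplying gives the four coefficients in (4).

### Transition matrices and multiplicities

The Möbius function of an interval of length $k$ in the subspace lattice is $(-1)^kq^{\binom k2}$ [9, §3.10]. So the inverse of (2) is
$$\alpha^{\mathcal N}=\sum_{\beta\supseteq\alpha}(-1)^{\dim\beta-j}q^{\binom{\dim\beta-j}{2}}\beta^\vee .$$

Let $\mathrm{mult}_r$ be the number of summands with endpoint $r$ in a decomposition of $\mathcal N$ into irreducibles. Every $Q$-polynomial distance-regular graph satisfies [11, Proposition 7.11]
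$$\dim E_i^*\mathcal N=\mathrm{mult}_0+\dots+\mathrm{mult}_i\qquad(0\le i\le D/2). \tag{5}$$
Theorem 1 gives $\dim E_i^*\mathcal N=\binom Di_q$. Hence $\mathrm{mult}_r=\binom Dr_q-\binom D{r-1}_q$ for $0\le r\le D/2$.

### Connected components

Keep only the edges $yz$ with $x\cap y=x\cap z$. On the vertices at distance $i$ from $x$, this is the graph $\gamma_i(x)$ of [6]. Its components are the sets $\{y:x\cap y=\alpha\}$ with $\dim\alpha=D-i$.

To see this, let $y\ne z$ lie in such a set, and choose $h$ with $y\cap z\subseteq h\lessdot y$. Since $\dim(x+h)<\dim(x+z)$, there is a vector $v\in z\setminus(x+h)$. Then $h+\langle v\rangle$ is a neighbour of $y$ that lies in the same set and is closer to $z$. Induction on distance finishes the proof.

### The correspondence with $\mathcal H$-modules

The correspondence from which [6] derives Theorem 1 can in turn be read off from it. The algebra $\mathcal H$ acts on functions on the set of all subspaces of $\mathcal V$. It is generated by the adjacency matrix $B$ of the Hasse diagram and the coordinate projections onto the level sets of $u\mapsto(\dim(x\cap u),\dim u)$. An irreducible submodule is *alpha-dominant* when it contains a nonzero function supported on subspaces of $x$. The claim is that restriction to $X$ maps these modules bijectively to the irreducible $T$-submodules of $\mathcal N$.

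Define $L\alpha^{\mathcal N}=\sum_{\beta\lessdot\alpha}\beta^{\mathcal N}$ and $R\alpha^{\mathcal N}=\sum_{\beta\gtrdot\alpha}\beta^{\mathcal N}$. Then $\sum_{\beta\sim\alpha}\beta^{\mathcal N}=(RL-[j])\alpha^{\mathcal N}$. So by (4), the $T$-submodules of $\mathcal N$ are the subspaces invariant under $L$, $R$ and all $E_i^*$.

For $0\le k\le N-D$, identify $\alpha^{\mathcal N}\otimes e_k$ with the indicator function of $\{u:x\cap u=\alpha,\ \dim u=j+k\}$, and put $e_{-1}=e_{N-D+1}=0$. Counting as for (4) gives
$$B(\alpha^{\mathcal N}\otimes e_k)=(L+q^kR)\alpha^{\mathcal N}\otimes e_k+\alpha^{\mathcal N}\otimes\big([k+1]e_{k+1}+q^{D-j}[N-D-k+1]e_{k-1}\big).$$
The projections separate the four terms. Hence $\mathcal N\otimes\mathbb C^{N-D+1}$ is an $\mathcal H$-module, and its submodules are the spaces $W\otimes\mathbb C^{N-D+1}$ with $W$ a $T$-submodule of $\mathcal N$. The irreducible ones are exactly the alpha-dominant modules, because $\mathcal N\otimes e_0$ consists of all functions supported on subspaces of $x$. Restriction to $X$ sends $W\otimes\mathbb C^{N-D+1}$ to $W$, which proves the claim.

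## 4. The case $N=2D$: proof of Theorem 2

Here we quote [11, Theorem 7.5]: the nucleus of any $Q$-polynomial distance-regular graph is
$$\sum_{j=0}^D(E_0V+\dots+E_jV)\cap(E_0^*V+\dots+E^*_{D-j}V).$$
Lemmas 1 and 2 hold for $N=2D$, and by Lemma 1 this says $\mathcal N=\sum_jF_j$. Let $M$ and $M'$ be the spaces of functions of $x\cap y$ and of $x+y$, respectively.

**The inclusion $M+M'\subseteq\mathcal N$.** By (2), $M$ is spanned by the functions $\alpha^\vee\in F_{\dim\alpha}$ with $\alpha\subseteq x$. So $M\subseteq\mathcal N$. Choose a nondegenerate symplectic form on $\mathcal V$ with $x^\perp=x$. The map $y\mapsto y^\perp$ is a graph automorphism fixing $x$, so it preserves $\mathcal N$. It carries $M$ onto $M'$, because $x\cap y^\perp=(x+y)^\perp$.

**The inclusion $\mathcal N\subseteq M+M'$.** Let $G$ be the group of all $g\in GL(\mathcal V)$ with $(g-1)\mathcal V\subseteq x$. In a basis extending a basis of $x$, these are the invertible block matrices $\left(\begin{smallmatrix}*&*\\0&I\end{smallmatrix}\right)$. By row reduction, $G$ is generated by elements $g$ for which $p=(g-1)\mathcal V$ is a one-dimensional subspace of $x$. Such a $g$ maps every subspace containing $p$ to itself.

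The group $G$ is transitive on the vertices $y$ with a given sum $x+y$. Indeed, for two such vertices $y,y'$, choose an automorphism of $x$ taking $x\cap y$ to $x\cap y'$. Extend it by sending lifts in $y$ of a basis of $(x+y)/x$ to lifts in $y'$ of the same basis, and by fixing a complement of $x+y$ pointwise. Consequently every $G$-invariant function lies in $M'$.

Now let $f=\sum_{\dim u=j}c(u)u^\vee\in F_j$. Let $g$ be one of the generators above, and let $a\not\subseteq x$ be a $j$-subspace. We claim that $c(ga)=c(a)$.

Since $\dim(x\cap(a+p))\le j$, there is a subspace $w\subseteq x$ of dimension $D-j$ with $w\cap(a+p)=0$. Extend $a+p$ to a complement $S$ of $w$ in $\mathcal V$. Then $\dim S=D+j$ and $\dim(x\cap S)=j$. For a vertex $y\subseteq S$ there are two cases:

- If $\dim(x\cap y)<j$, then $f(gy)=0=f(y)$, since $gx=x$.
- Otherwise $y\supseteq x\cap S\supseteq p$, so $gy=y$.

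In both cases
$$\sum_{u\subseteq y}\big(c(gu)-c(u)\big)=f(gy)-f(y)=0,$$
and Lemma 2 proves the claim. Thus $\sum_{u\not\subseteq x}c(u)u^\vee$ is $G$-invariant and lies in $M'$. The remaining terms of $f$ lie in $M$.

**Dimension and basis.** Each of $E_i^*M$ and $E_i^*M'$ has dimension $\binom Di_q$. Every pair $\alpha\subseteq x\subseteq\beta$ with $\dim\alpha=D-i$ and $\dim\beta=D+i$ occurs as $(x\cap y,\,x+y)$: take for $y$ the sum of $\alpha$ and a complement of $x$ in $\beta$. So a function in $E_i^*M\cap E_i^*M'$ is constant on the vertices at distance $i$ from $x$, and this intersection has dimension one. Therefore
$$\dim E_i^*\mathcal N=2\binom Di_q-1 .$$
Summing over $i$ proves Theorem 2. ∎

The last paragraph also gives a basis of $\mathcal N$. Take all the $\alpha^{\mathcal N}$, together with the indicator functions of the sets $\{y:x+y=\beta\}$ for $\beta\supseteq x$, omitting one $\beta$ of each dimension $D,\dots,2D$. By (5), the multiplicities are
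$$\mathrm{mult}_0=1,\qquad \mathrm{mult}_r=2\binom Dr_q-2\binom D{r-1}_q\quad(1\le r\le D/2).$$
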